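\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[text={15cm,22cm}]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Opt}{\operatorname{\text{\textsc{opt}}}}
\newcommand{\Alg}{\operatorname{\text{\textsc{alg}}}}
\newcommand{\Pack}{\mathsf{Pack}}

\title{Dynamic Bin Covering with Limited Migration\\ via Small Subinstances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dynamic bin covering, items arrive and depart, and as many bins as possible
should have load at least one at all times. Berndt, Epstein, Jansen, Levin, Maack,
and Rohwedder showed that an asymptotic competitive ratio of $3/2+\eps$ can be
achieved if each update may move items of total size
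$\Oh(\log^2(1/\eps)/\eps^5)$ times the size of the updated item.

We give a short, self-contained proof of this theorem. Our algorithm divides the
items into parts of total size $\Oh(1/\eps)$ and packs every part by one fixed
offline rule. The proof also lowers the migration factor to $\Oh(1/\eps^4)$ and the
additive constant from $\Oh(\log 1/\eps)$ to $6$.
\end{abstract}

\section{Introduction}

An online algorithm that never revises a decision copes badly with departures. In
bin covering, the loss of one tiny item from each bin can destroy the whole value of
a solution while hardly changing the optimum. The \emph{migration factor} of Sanders,
Sivadasan, and Skutella~\cite{SSS} measures how much revision is needed, by
comparing the total size of the moved items with the size of the item that caused
the change.

Berndt et al.~\cite{BEJLMR} determined the competitive ratio of bin covering in
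this model. Their main result is an algorithm for arrivals and departures whose
migration is bounded in every single update. It maintains several types of bins, a
hierarchy of groups, sequential and parallel chains, and virtual buffer bins with
fractional items. The purpose of this paper is to obtain the same result with much
less structure.

\subsection*{Formal Problem Statement}

Every item $x$ has a size $s(x)\in(0,1]$, and $s(J)$ denotes the total size of a
set $J$ of items. A solution distributes the set $I$ of present items into bins.
The \emph{load} of a bin is the total size of its items, and the bin is
\emph{covered} if its load is at least $1$. We write $\Opt(I)$ for the largest
possible number of covered bins and $\Alg(I)$ for the number covered by the
algorithm.

In the \emph{dynamic} problem, $I$ is initially empty and each update is the
arrival or departure of one item. In the \emph{static} problem there are only
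arrivals. An algorithm has \emph{non-amortized migration factor} $\beta$ if, on
every update of an item $x$, the other items that change their bin have total size
at most $\beta s(x)$. It has \emph{asymptotic competitive ratio} $\alpha$ with
\emph{additive constant} $c$ if $\Opt(I)\le\alpha\Alg(I)+c$ after every update.

\subsection*{Known Results for Bin Covering}

Assmann et al.~\cite{AJKL} analyzed the greedy algorithm Next Fit, which has ratio
$2$. Without migration this is optimal for the static online problem~\cite{CT}.
Offline, there are asymptotic approximation schemes~\cite{CJK,JS}. Berndt et
al.~\cite{BEJLMR} proved that no constant non-amortized migration factor allows a
ratio below $3/2$, even in the static case. They reached $3/2+\eps$ in both the
static and the dynamic case, and they also treated amortized migration. We know of
no other proof of their dynamic upper bound.

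\subsection*{Our Results}

We prove the dynamic upper bound of~\cite{BEJLMR} with the following parameters.
The first row quotes the arXiv version of that paper. Our proof uses no outside
results.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\toprule
 & Competitive Ratio & Additive Constant & Migration\\
\midrule
Berndt et al.~\cite{BEJLMR} & $3/2+\eps$ & $\Oh(\log 1/\eps)$ & $\Oh(\log^2(1/\eps)/\eps^5)$\\
Theorem~\ref{thm:main} & $3/2+\eps$ & $6$ & $\Oh(1/\eps^4)$\\
\bottomrule
\end{tabular}
\end{center}

The shape of a good packing is taken from~\cite{BEJLMR}: the largest big items are
completed with medium items, and the remaining ones are divided evenly between bins
with one and with two big items. The weights in our analysis restate their counting
argument, and their parallel chains are a precursor of our lanes.

The new point is that this shape never has to be repaired. We keep it only within
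small parts of the instance, where it can simply be recomputed. The dynamic work
then consists in assigning items to parts, and one part suffices to bound the
optimum of all the parts that contain big items.

\subsection*{Related Results}

\paragraph*{Bin Packing:}
Approximation schemes with bounded migration are due to Epstein and
Levin~\cite{EL}, Jansen and Klein~\cite{JK}, and, with departures, Berndt, Jansen,
and Klein~\cite{BJK}. Our blocks are a version of the technique for small items
in~\cite{BJK}, which~\cite{BEJLMR} adapted to covering. The rows of our table are
the linear grouping of Fernandez de la Vega and Lueker~\cite{FL}. Maintaining such
groups by passing single items between them is an idea used in~\cite{JK,BJK}.

\paragraph*{Storage Reallocation:}
We sort most items only up to geometric size classes, so that an update displaces
at most one item per class. This device is known from storage reallocation; see
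Bender et al.~\cite{BFFFG}.

\section{Non-amortized Migration in the Dynamic Case}

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$, dynamic bin covering has a deterministic algorithm with
non-amortized migration factor $\Oh(1/\eps^4)$ that maintains
$\Opt(I)\le(3/2+\eps)\Alg(I)+6$. Its running time is polynomial in the input size
and $1/\eps$.
\end{theorem}

\paragraph{Motivation and Discussion.}
An instance of total size $\Oh(1/\eps)$ is easy to handle. An item of size
$\Omega(\eps)$ pays for repacking everything. Smaller items can be distributed by
Next Fit in sorted order, whose output changes little when there are few bins. We
therefore cut the instance into parts of this size.

The danger is that a big item gets separated from the tiny items that could
complete its bin. To avoid this, we deal the items out like cards, so that the
resulting parts, called \emph{lanes}, are near copies of each other. Opening a lane
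is expensive, and we do so only when a big item arrives. The lanes can thus hold
only a prefix of the sorted instance. If items are left over, however, the lanes
are so full that total size is a good enough bound on the optimum. The leftover
items can then be cut into intervals, called \emph{blocks}.

\paragraph{The Algorithm.}
Let $K=\lceil 18/\eps\rceil$ and $\delta=1/K$. An item is \emph{big} if its size
exceeds $1/2$, \emph{small} if its size is at most $\delta$, and \emph{medium}
otherwise. We view every set of items as a list sorted by non-increasing size, with
ties broken by identifier, and speak of its prefixes and intervals. We write $J+x$
and $J-x$ for $J\cup\{x\}$ and $J\setminus\{x\}$. There are four invariants, of
which the first two are as follows.
\begin{enumerate}[label=I\arabic*,series=inv]
\item\label{inv:head} Let $m=\lfloor n/K\rfloor+1$, where $n$ is the number of big
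items in $I$. The \emph{head} $H$ is the shortest prefix of $I$ of size at least
$3Km$, or all of $I$ if there is no such prefix. The \emph{tail} is $I\setminus H$.
\item\label{inv:pack} The head is partitioned into $m$ lanes and the tail into
blocks. Each of these \emph{parts} is packed into its own bins by the rule $\Pack$
defined below.
\end{enumerate}
Since $n<Km$, the tail contains no big item.

\subsection{Parts}

\paragraph{Preliminaries.}
\emph{Next Fit} takes a sorted list $L$ and demands $d_1,d_2,\ldots\ge0$, all but
finitely many equal to $1$. For $j=1,2,\dots$, it gives bin $j$ the shortest prefix
of the remaining list that has size at least $d_j$, or the whole remaining list if
there is no such prefix. Let $P_j(L)$ be the set of items given to the first $j$
bins.

\begin{lemma}\label{lem:nf}
For $x\notin L$ and every $j$, the symmetric difference of $P_j(L)$ and
$P_j(L+x)-x$ has size at most $(j+1)s(x)$.
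\end{lemma}
\begin{proof}
Let $i$ be the bin that receives $x$ in the run on $L+x$. The two runs agree on the
bins before $i$, so assume $j\ge i$. The items preceding $x$ do not meet the demand
of bin $i$. Hence, in both runs, an item that completes the demand of a bin
$h\ge i$ has size at most $s(x)$, and bin $h$ receives at most $d_h+s(x)$.

Put $D=s(P_{i-1}(L))+d_i+\dots+d_j$. In both runs the first $j$ bins receive at
most $D+js(x)$, and they receive at least $D$ unless they exhaust the list. Both
sets in the statement are prefixes of $L$. If they differ, the shorter one is not
all of $L$ and so has size at least $D-s(x)$, while the longer one has size at most
$D+js(x)$.
\end{proof}

\paragraph{The Packing Rule.}
Let $b_1,\dots,b_\ell$ be the big items of a set $J$ in sorted order, and let
$d_j=1-s(b_j)$. The packing $\Pack(J)$ is built as follows.
\begin{enumerate}
\item Let $p$ be the number of demands among $d_1,\dots,d_\ell$ that Next Fit meets
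when it is run on the medium items of $J$ alone. Put
$q=\lfloor(\ell-p)/3\rfloor$ and $k=\ell-2q$.
\item Pack $b_{k+1},\dots,b_\ell$ in pairs into $q$ \emph{pair bins}.
\item Put $b_j$ into bin $j$ for $j\le k$. Distribute all non-big items to the bins
$1,2,\dots$ by Next Fit with demands $d_1,\dots,d_k,1,1,\dots$.
\end{enumerate}
Let $A(J)$ be the number of bins covered by $\Pack(J)$. Pair bins are covered and
have load at most $2$. All other bins have load below $3/2$, and at most one
uncovered bin receives non-big items.

A \emph{step} adds an item $y$ to a part $J$ or removes it from $J$, and then
repacks that part by $\Pack$. The \emph{volume} of the step is $s(y)$. Moving an
item between parts takes two steps. We will ensure that no part ever has size above
$10K$.

\begin{lemma}\label{lem:step}
A step of volume $s(y)$ migrates items of total size $\Oh(K^2)s(y)$.
\end{lemma}
\begin{proof}
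If $y$ is not small, then the whole part has size at most $10K\le10K^2s(y)$. If $y$
is small, the numbers $p,q,k$, the placement of the big items, and the demands stay
the same. Next Fit uses at most $20K+1$ bins, because all non-empty bins but one
have load above $1/2$. An item that changes its bin therefore enters or leaves
$P_j$ for some $j\le20K+1$. Summing Lemma~\ref{lem:nf} over these $j$ gives the
bound.
\end{proof}

All migration will come from steps, so it remains to bound their total volume.

\subsection{Lanes}

\paragraph{Preliminaries.}
The \emph{rounded size} $r(x)$ of a big item is $s(x)$. For any other item it is
the least number $\frac12(1+\delta)^{-j}$, with $j\in\{0,1,\dots\}$, that is at
least $s(x)$. Thus $s(x)\le r(x)\le(1+\delta)s(x)$. A \emph{table} is an array with
at most one item per cell in which all rows but the last are full, and
$r(x)\ge r(y)$ whenever $x$ lies in an earlier row than $y$. The order within a row
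is arbitrary, and an empty last row is discarded.
\begin{enumerate}[resume*=inv]
\item\label{inv:table} The head is stored in a table with $m$ columns. The lanes
are its columns.
\end{enumerate}
Every table that occurs will have total size at most $7K$ times its number of
columns; we check this in Section~\ref{sec:update}. An item in row $i+1$ has size
at most $1+\delta$ times the average size in row $i$. Hence a set $C$ with at most
one item from each row satisfies
\begin{equation}\label{eq:transversal}
s(C)\le1+(1+\delta)\,7K\le10K .
\end{equation}
This applies in particular to the lanes. In an insertion or deletion we first
determine the new table and then perform the removals from lanes before the
additions, so the bound also holds between steps.

\paragraph{Insertion.}
To insert $x$, find the first row that contains an item of rounded size below
$r(x)$. If there is none, put $x$ into a free cell of the last row, opening a new
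row if necessary. Otherwise, let $x$ replace an item $y$ of minimum rounded size in
that row. Earlier rows contain only rounded sizes at least $r(x)$, and later rows
only rounded sizes at most $r(y)<r(x)$, so we still have a table. Now insert $y$ in
the same way. It can only displace an item from a later row.

\paragraph{Deletion.}
Removing $x$ leaves a hole. While the hole is not in the last row, consider the
items of maximum rounded size in the rows after it. Choose one that lies in the
latest possible row, and move it into the hole. This preserves the order between
rows. The next item to be moved comes from a later row, and so has strictly smaller
rounded size.

\paragraph{Changing the Number of Lanes.}
To go from $m$ to $m-1$ columns, take out one column $C$. What remains is a table,
and we insert the items of $C$ into it one by one.

To go from $m$ to $m+1$ columns, let $C$ consist of the items at positions
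$m+1,2(m+1),\dots$ of the sorted list of all items in the table, and delete them
one by one. Row $i$ now holds exactly the rounded sizes that this list has strictly
between positions $(i-1)(m+1)$ and $i(m+1)$. We therefore obtain a table by adding
a new column with the $i$-th item of $C$ in row $i$.

\begin{lemma}\label{lem:table}
Inserting an item $x$ into the table or deleting it takes steps of total volume
$\Oh(K)s(x)$. Changing the number of columns by one takes steps of total volume
$\Oh(K^2)$.
\end{lemma}
\begin{proof}
In an insertion or deletion, the other items that move come from distinct rows and
have distinct rounded sizes, all at most $r(x)$. If $x$ is big, their total size is
at most $10K\le20Ks(x)$ by~\eqref{eq:transversal}. Otherwise it is at most
$r(x)\sum_{j\ge0}(1+\delta)^{-j}=(K+1)r(x)$. When the number of columns changes,
$C$ is a column of the old or the new table, so $s(C)\le10K$. Now apply the first
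claim to each item of $C$.
\end{proof}

\subsection{Blocks}

\paragraph{Preliminaries.}
For a set $Q$ without big items, $\Pack(Q)$ is Next Fit with unit demands. In this
case $A(Q)$ is the maximum number of disjoint intervals of $Q$ of size at least
$1$, since by induction the $j$-th bin ends no later than the $j$-th interval of
any such family. In particular, adding items to $Q$ never decreases $A(Q)$.
\begin{enumerate}[resume*=inv]
\item\label{inv:blocks} The blocks are consecutive intervals of the tail. Every
block $Q$ has $A(Q)<2K$, and every block but the last has $A(Q)\ge K$. The last
block may be empty.
\end{enumerate}
Each block thus has size below $3K$. Next Fit starts afresh after every covered
bin. Hence \emph{splitting} a block right after a covered bin changes no bin.
Neither does the reverse operation, which \emph{joins} a block whose items all lie
in covered bins with the next block.

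\paragraph{Insertion.}
Add $x$ to a block such that the blocks remain intervals. Then, as long as some
block covers at least $2K$ bins, split off its first $K$ bins as a new block. This
restores~\ref{inv:blocks}.

\paragraph{Deletion.}
Let $Q$ be the block containing $x$. If $Q$ is the last block or $A(Q-x)\ge K$,
just remove $x$. Otherwise, let $Q'$ be the next block and $R=Q\setminus P_K(Q)$.
Move the items of $R$ to $Q'$, join the two blocks, and remove $x$. The joined
block contains $Q'$, so it covers at least $K$ bins or is the last block. Splitting
as above restores~\ref{inv:blocks}. No block exceeds size $6K$ in either procedure.

\begin{lemma}\label{lem:blocks}
Inserting a non-big item $x$ into the blocks or deleting it takes steps of total
volume $\Oh(K)s(x)$.
\end{lemma}
\begin{proof}
Only the set $R$ needs to be bounded. It is moved only if $A(Q-x)<K\le A(Q)$. In
that case $x\notin R$ and $P_K(Q-x)=Q-x$, so Lemma~\ref{lem:nf} gives
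$s(R)\le(K+1)s(x)$.
\end{proof}

\subsection{Arrivals and Departures}\label{sec:update}

We start with one empty lane and one empty block. When an item $x$ arrives or
departs, we compute the new number $m'$ and the new head $H'$ prescribed
by~\ref{inv:head}. We delete from the table and from the blocks the items that
leave the head and the tail, respectively. Then we insert the items that enter
them. Finally, if $m'\ne m$, we change the number of columns. All invariants now
hold again.

Throughout, the table holds a subset of $H$ or of $H'$ and has at least
$\min\{m,m'\}$ columns. Since $m,m'\ge1$ differ by at most one, its total size is
at most $3K\max\{m,m'\}+1\le7K\min\{m,m'\}$, as promised.

\begin{lemma}\label{lem:migration}
The arrival or departure of $x$ migrates items of total size $\Oh(K^4)s(x)$.
\end{lemma}
\begin{proof}
The head is $P_1(I)$ for the demand $d_1=3Km$. For fixed $m$, Lemma~\ref{lem:nf}
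shows that items of total size at most $2s(x)$ pass between head and tail. Changing
$m$ by one adds at most $3K+1$ to this, and happens only if $s(x)>1/2$. The items
that we insert and delete thus have total size $\Oh(K)s(x)$. By
Lemmas~\ref{lem:table} and~\ref{lem:blocks}, all steps together, including those
for a change of $m$, have volume $\Oh(K^2)s(x)$. Lemma~\ref{lem:step} completes the
proof.
\end{proof}

\subsection{Analysis}

Lemma~\ref{lem:migration} gives the migration factor of Theorem~\ref{thm:main}.
For the competitive ratio we use, for $0<g\le1/2$, the weight function
\[
w_g(t)=\begin{cases}
t/(2g) & \text{if } 0\le t\le g,\\
1/2 & \text{if } g\le t\le1-g,\\
1-(1-t)/(2g) & \text{if } 1-g\le t\le1.
\end{cases}
\]
It is non-decreasing, is concave on $[0,1/2]$, and satisfies $w_g(t)+w_g(1-t)=1$.
An item $x$ has weight $w_g(x)=w_g(s(x))$, and the weight of a set is the sum over
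its items. Note that $w_{1/2}$ is just the size.

\begin{lemma}\label{lem:dual}
We have $\Opt(I)\le w_g(I)$ for every $g$.
\end{lemma}
\begin{proof}
We show that every covered bin has weight at least $1$. This is clear if it
contains two big items. If it contains none, it follows from $w_g(t)\ge t$ for
$t\le1/2$. If it contains exactly one, of size $t$, then the other items have total
size at least $1-t$. Their weight is at least
$\min\{1/2,(1-t)/(2g)\}=w_g(1-t)=1-w_g(t)$.
\end{proof}

\begin{lemma}\label{lem:pack}
For every set $J$ there is a $g$ with $w_g(J)\le(3/2+\delta)A(J)+3/2$. If $J$ has
$\ell$ big items and $s(J)\ge3\ell/2$, then this holds for $g=1/2$.
\end{lemma}
\begin{proof}
We use the notation from the definition of $\Pack(J)$. First suppose that the bins
$1,\dots,k$ are all covered. By the choice of $p$, the bins $p+1,\dots,k$ are
completed by small items and so have load below $1+\delta$. There are
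$k-p=\ell-p-2q\ge q$ of them, so each pair bin can be matched with one. Two matched
bins have average load below $3/2+\delta$, every other bin has load below $3/2$,
and at most one non-empty bin is uncovered. Hence $s(J)\le(3/2+\delta)A(J)+1$, and
we take $g=1/2$.

Otherwise, let bin $c+1\le k$ be the first uncovered one. Then $c\ge p$ and
$A(J)=c+q$, and all non-big items lie in the bins $1,\dots,c+1$. Every non-empty
bin contains a big item and has load below $3/2$ per big item. Thus $s(J)<3\ell/2$,
which proves the second claim.

In this case take $g=d_{c+1}\in(0,1/2)$. For $j\le c+1$ we have
$w_g(b_j)=1-d_j/(2g)$, so $b_j$ together with non-big items of total size at most
$d_j$ weighs at most $1$. Hence bin $c+1$ weighs at most $1$. Each of the bins
$1,\dots,c$ weighs at most $3/2$, since its last non-big item adds at most $1/2$.
The remaining items $b_{c+2},\dots,b_\ell$ weigh $1/2$ each. As
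$\ell-c\le\ell-p\le3q+2$, we get
\[
w_g(J)\le\tfrac32c+1+\tfrac12(\ell-c-1)\le\tfrac32(c+q)+\tfrac32 . \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sample}
For every lane $J$ and every $g$, we have
$w_g(H)\le m\bigl(1+(1+\delta)w_g(J)\bigr)$.
\end{lemma}
\begin{proof}
If $r(y)\le r(x)$, then $w_g(y)\le w_g(r(x))\le(1+\delta)w_g(x)$. The second
inequality is trivial for big $x$, and otherwise follows from $w_g(0)=0$ and
concavity on $[0,1/2]$. So row $i+1$ weighs at most $m(1+\delta)$ times as much as
the item of $J$ in row $i$, which exists because row $i$ is full. The first row
weighs at most $m$.
\end{proof}

\begin{lemma}\label{lem:ratio}
The invariants imply $\Opt(I)\le(3/2+\eps)\Alg(I)+6$.
\end{lemma}
\begin{proof}
Recall that $\delta\le1/18$. We first show that
\begin{equation}\label{eq:ratio}
\Opt(I)\le(3/2+3\delta)\Alg(I)+3m .
\end{equation}
Suppose that the tail is empty. Choose a lane $J$ with $A(J)\le\Alg(I)/m$, and
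choose $g$ for $J$ by Lemma~\ref{lem:pack}. Lemmas~\ref{lem:dual}
and~\ref{lem:sample} give
\[
\Opt(I)\le w_g(H)\le(1+\delta)(3/2+\delta)\,mA(J)+m\bigl(1+\tfrac32(1+\delta)\bigr),
\]
which implies~\eqref{eq:ratio}.

Now suppose that the tail is non-empty, so that $s(H)\ge3Km$. By
Lemma~\ref{lem:sample} with $g=1/2$, every lane $J$ has
$s(J)\ge(3K-1)/(1+\delta)\ge3K/2$. The $n<Km$ big items lie in the first $K$ rows,
so $J$ contains at most $K$ of them. Lemma~\ref{lem:pack} therefore yields
$s(J)\le(3/2+\delta)A(J)+3/2$. Every block $Q$ has $s(Q)\le\frac32A(Q)+1$, and
by~\ref{inv:blocks} this is at most $(3/2+\delta)A(Q)$ unless $Q$ is the last
block. Summing over all parts gives
$\Opt(I)\le s(I)\le(3/2+\delta)\Alg(I)+\frac32m+1$, which again
implies~\eqref{eq:ratio}.

Pairing the big items shows that $n\le2\Opt(I)+1$. Hence
$3m\le3\delta n+3\le6\delta\Opt(I)+4$. Substituting this into~\eqref{eq:ratio} and
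using $1-6\delta\ge2/3$, we obtain
\[
\Opt(I)\le\Bigl(\frac32+\frac{12\delta}{1-6\delta}\Bigr)\Alg(I)+\frac{4}{1-6\delta}
\le(3/2+18\delta)\Alg(I)+6 .
\]
The claim follows because $18\delta\le\eps$.
\end{proof}

It remains to bound the running time. The exponent in a rounded size $r(x)$ is
$\Oh(K\log(1/s(x)))$, so rounded sizes can be computed in polynomial time. With $N$
items present, an update performs $\Oh(N)$ insertions and deletions in the table
and the blocks. Each of them takes $\Oh(N)$ steps, and each step evaluates $\Pack$
once. This completes the proof of Theorem~\ref{thm:main}.

\end{document}
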